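\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\def\eps{\varepsilon}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\LT{\mathcal L_T}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\title{Doubly exponential uniqueness classes\\
for the heat equation\\ on manifolds of bounded geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a complete Riemannian manifold, a solution of the heat equation with zero
initial data vanishes if it grows no faster than $\exp(Cr^2)$. In Euclidean
space, and on many rotationally symmetric manifolds, the exponent $2$ cannot be
raised. We determine how much more growth a manifold of bounded geometry can
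allow. In every dimension $n\ge3$ we construct one on which uniqueness holds up
to the growth $\exp(e^r)$. Conversely, on every noncompact manifold of bounded
geometry uniqueness fails at the growth $\exp(e^{Cr})$ for some $C$. We also
construct a metric of bounded geometry on $\R^2$ for which uniqueness holds in
all the classes $\exp(r^A)$.
\end{abstract}

\section{The problem}

Let $M$ be a connected, complete, noncompact Riemannian manifold without
boundary. Let $\Delta$ be its (negative) Laplacian and $B_r$ the ball of radius
$r$ around a fixed point $o$. We say that $M$ has \emph{bounded geometry} if its
injectivity radius is positive and its curvature tensor is bounded together with
each of its covariant derivatives. We write $\|\cdot\|_E$ for the norm of $L^2(E)$
and $\|\cdot\|_{T,E}$ for the norm of $L^2((0,T)\times E)$.

A \emph{null solution} up to time $T>0$ is a smooth complex-valued function $u$
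such that
\begin{equation}\label{eq:null}
\partial_tu=\Delta u\quad\text{in }(-\infty,T)\times M,\qquad
u=0\quad\text{for }t\le0 .
\end{equation}
The difference of two solutions of the same Cauchy problem, with data attained in
$L^2_{\rm loc}$, becomes a null solution when extended by zero.
Tychonoff~\cite{Tyc} found that nonzero null solutions exist on $\R^n$, and that
they must grow very fast. This paper is about the following question:
\emph{on a given manifold of bounded geometry, is the growth which separates
uniqueness from non-uniqueness the Euclidean one, and if not, how large can it be?}

\begin{defn}
A positive nondecreasing function $f$ on $[1,\infty)$ is a \emph{uniqueness rate}
for $M$ if, for every $T>0$, the only null solution up to time $T$ which satisfies
\begin{equation}\label{eq:growth}
\|u\|_{T,B_r}=O\bigl(e^{f(r)}\bigr)\quad\text{as }r\to\infty
\end{equation}
is $u=0$.
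\end{defn}

Grigor'yan~\cite{Gri} proved that $f$ is a uniqueness rate for every complete
manifold as soon as
\begin{equation}\label{eq:tack}
\int^\infty\frac{r\,dr}{f(r)}=\infty .
\end{equation}
Variants and extensions can be found in \cite{IM,HL,GMR}. On $\R^n$, for $f(r)/r$
nondecreasing, condition \eqref{eq:tack} is also necessary by the theorem of
T\"acklind~\cite{Tac}. Thus $Cr^2$ is always a uniqueness rate, whereas
$r^{A}$ with $A>2$ is not one for $\R^n$.

Much less is known about necessity on a fixed manifold other than $\R^n$. The
closest work is that of Grigor'yan, Meglioli and Punzo~\cite{GMP}, who ask whether
such classes can be enlarged while the geometry is kept fixed. They show that the
exponent $2$ is optimal on large families of rotationally symmetric manifolds,
including those with radial curvature between $-C(1+r)^2$ and $0$, and on manifolds
with finitely many suitable rotationally symmetric ends. Their solutions come from
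a series of Tychonoff type in the radial variable.

Without symmetry, bounded geometry is the natural setting in which to expect the
Euclidean answer. Indeed the problem is local in time, and on bounded time
intervals the heat kernel then has two-sided Gaussian bounds (cf.~\cite{LY}).
We shall see that this expectation is off by a whole exponential.

\section{The results}

\subsection{Doubly exponential uniqueness}

The main result is proved in sections~\ref{sec:valve} and~\ref{sec:man}.

\begin{thm}\label{th:main}
In every dimension $n\ge3$ there is a connected, complete, noncompact manifold of
bounded geometry for which $f(r)=e^r$ is a uniqueness rate.
\end{thm}

The manifold is a chain of compact blocks. Heat coming from infinity meets two
devices in each block.

The first is a \emph{filter}, a piece of the cyclic cover of a torus bundle with
hyperbolic monodromy. It damps every nonconstant Fourier mode of the cross-section
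at a doubly exponential rate. This is a spatial version of the known dissipation
property of Arnold's cat map (cf.~\cite{FNW,FI}; for doubly exponential decay of
particular solutions in a cylinder, see~\cite{KLP}). What gets through is a single
scalar function of time. This alone does not give uniqueness, since Tychonoff's
solution is driven by just one such function.

The second device, which we call a \emph{valve}, is the new ingredient. It sends
this scalar signal along two lanes, one short and corrugated, the other long and
flat. In the Laplace variable $s=k^2$, and up to a common factor, the lanes
multiply the signal by roughly
\[
e^{-G\kappa/k}\qquad\text{and}\qquad e^{-Gk/\kappa},
\]
where $G$ and $\kappa$ are large. Each lane is therefore much weaker than the other
in some range of $k$. If both outputs are of moderate size, each has a very small
Laplace transform on some long interval. This forces both to remain negligible for
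a time of order $G/\kappa^2$, however large the input is. The finite speed of waves
lets us remove the common factor, which is what makes the argument work on a finite
time interval.

\subsection{Surfaces}

The filter needs a two-dimensional torus. On a surface we replace it by a rotational
symmetry of high order, which separates the modes that get through. The resulting
rate is smaller, but it still exceeds every power of $r$.

\begin{thm}\label{th:plane}
There is a complete metric of bounded geometry on $\R^2$ for which
$f(r)=\exp\bigl((\log r)^2\bigr)$ is a uniqueness rate.
\end{thm}

Hence condition \eqref{eq:tack} is not necessary under bounded geometry in any
dimension $n\ge2$.

\subsection{Doubly exponential non-uniqueness}

In section~\ref{sec:non} we show that theorem~\ref{th:main} is optimal up to the
constant in front of $r$, which can be changed by rescaling the metric.

\begin{thm}\label{th:non}
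Let $M$ be a connected, complete, noncompact manifold of bounded geometry. There is
a $C>0$ such that, for every $T>0$, some nonzero null solution up to time $T$
satisfies \eqref{eq:growth} with $f(r)=e^{Cr}$.
\end{thm}

We push a source to infinity along a ray for the Laplacian of $\R\times M$, and then
turn the resulting function into a solution of the heat equation by integrating it
against a one-dimensional kernel. This last step is a form of the control
transmutation of Miller~\cite{Mil}, with a kernel vanishing at both ends of the time
interval as in Ervedoza and Zuazua~\cite{EZ}. The use of an extra elliptic variable
for the heat equation is familiar from Lebeau and Robbiano~\cite{LR}.

\subsection{Open problems}

For surfaces, a gap remains between theorems~\ref{th:plane} and~\ref{th:non}.
Our examples have curvature of both signs and are far from periodic. They say nothing
about the necessity of \eqref{eq:tack} under a sign condition on the curvature, or on
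coverings of closed manifolds. We also do not know whether the phenomenon can occur
for a uniformly parabolic operator on $\R^n$ whose coefficients are bounded with all
their derivatives.

\section{The valve}\label{sec:valve}

This section contains the estimate on which theorems~\ref{th:main}
and~\ref{th:plane} rest, namely proposition~\ref{pr:valve}.

\subsection{Three standard tools}

On a complete manifold, let $H=-\Delta$ and $R_s=(H+s)^{-1}$. We use the
\emph{bilinear} pairing $(w,\psi)=\int w\psi$, for which $R_s$ is symmetric.
If $\re s\ge1$, then $k=\sqrt s$ satisfies $\re k\ge1$ and
\[
R_s=\frac1k\int_0^\infty e^{-k\tau}\cos(\tau\sqrt H)\,d\tau .
\]
Since waves travel at speed at most one (cf.~\cite{CGT}), this gives
\begin{equation}\label{eq:speed}
\|\mathbf 1_ER_s\mathbf 1_{E'}\|\le e^{-\dist(E,E')\re k}.
\end{equation}
It also gives the following \emph{locality principle}. If two complete metrics agree
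on the $W$-neighbourhood of the support of $\psi$, and if $\sigma$ and $\psi$ have
norm at most $1$ for both, then the two values of $(R_s\sigma,\psi)$ differ by at most
$2e^{-W\re k}$.

Next, let $T\le1$ and let $g$ be a source on $(0,T)$, extended by zero. We call
$w(t)=\int_0^te^{-(t-\tau)H}g(\tau)\,d\tau$ the solution \emph{generated} by $g$.
It is the only finite energy solution of $(\partial_t-\Delta)w=g$ with $w(0)=0$, and
\begin{equation}\label{eq:energy}
\sup_{t>0}\|w(t)\|\le C\|g\|_{L^2(0,T;H^{-1})}
\end{equation}
with an absolute constant $C$. We write
\[
\LT w(s)=\int_0^Te^{-st}w(t)\,dt .
\]
The full Laplace transform of $w$ is $R_s\LT g(s)$.

\begin{lem}\label{le:two}
There is an absolute constant $c_1\in(0,1]$ with the following property. Let
$G,\nu>0$ and let $h$ be holomorphic in $\re s>0$, with $|h|\le1$ there and
$|h|\le e^{-G}$ on $[\nu,2\nu]$. Then $|h(s)|\le\exp(-c_1G\re s/\nu)$ for $|s|\le\nu$.
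\end{lem}

\begin{proof}
We may take $\nu=1$. Then $|h|\le e^{-G\varpi}$, where $\varpi$ is the harmonic measure
of $[1,2]$ in the slit half-plane. The function $\varpi$ is continuous, positive for
$\re s>0$ and zero on the imaginary axis. By Hopf's lemma, $\varpi\ge c_1\re s$ on the
unit half-disc.
\end{proof}

\subsection{The metric and the delay estimate}

Fix a nonzero $b_0\in C_c^\infty((0,1))$ with $0\le b_0\le1$, and set
\[
\mu=\int_0^1b_0>0,\qquad q=\int_0^1\Bigl(\frac{b_0'}{2(1+b_0)}\Bigr)^2>0 .
\]
Fix also a smooth $20$-periodic function $\alpha_0:\R\to[0,1]$ which is $0$ on $[-2,2]$
and $1$ on $[3,17]$. The valve depends on two positive integers $m$ and $\delta$.
Its lengths are
\[
\ell=m^2\delta^3,\quad D=\delta+\ell,\quad x_1=D+2,\quad W=10\ell,\quad P=20W ,
\]
and we also set
\begin{equation}\label{eq:param}
\kappa=\Bigl(\frac{q\ell}{2\mu\delta}\Bigr)^{1/2},\qquad
G=\mu\delta\kappa=\frac{q\ell}{2\kappa},\qquad
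\eps=\frac G{\kappa^2}=\frac{\sqrt{2\mu^3/q}}{m}.
\end{equation}
For fixed $m$, the number $\kappa$ is proportional to $\delta$, while $\eps$ does not
depend on $\delta$.

Let $d\in\{1,2\}$, let $\Lambda$ be a positive integer multiple of $P$, and let
$F=(\R/\Lambda\Z)^d$. Define
\[
a(x)=\sum_{i=1}^{\delta}b_0(x-i),\qquad b(x)=\sum_{i=\delta+2}^{\delta+\ell+1}b_0(x-i),
\]
which are supported in $(1,\delta+1)$ and $(\delta+2,x_1)$ respectively. Define the
$P$-periodic functions $\alpha(y_1)=\alpha_0(y_1/W)$ and $\beta(y_1)=\alpha_0(y_1/W-10)$.
On $\R\times F$ consider the metric
\begin{equation}\label{eq:metric}
\bigl(1+\alpha(y_1)a(x)\bigr)^2dx^2+\bigl(1+\beta(y_1)b(x)\bigr)^2dy_1^2+dy_2^2 ,
\end{equation}
where the last term is absent if $d=1$. It dominates the flat metric.

Let $S$ be $\R\times F$ with any smooth metric which is \eqref{eq:metric} for $x\le2W$,
and has the form $dx^2+\mathsf h(x)$ for $x\ge x_1$. Here $\mathsf h(x)$ is a
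translation invariant metric on $F$ which is independent of $x$ for large $x$.
The output of the valve is read on the flat strip $\Sigma=\{0<x<1\}$.

\begin{prop}\label{pr:valve}
Let $c_2=c_1/4$. For each $m$ there is a $\delta_0(m)$, independent of $\Lambda$ and
$\mathsf h$, such that the following holds for $\delta\ge\delta_0(m)$ and
$18\eps\le T\le1$. Let $\xi\in(2\pi/\Lambda)\Z$ with $|\xi|\le\pi/P$, and let $Y$ be
generated on $S$ by a source $e^{i\xi y_1}\gamma(t,x)\in L^2((0,T)\times S)$ supported in
$x\ge2W$. Then
\[
\|\LT Y(s)\|_\Sigma\le2e^{-c_2\eps s}\,\|Y\|_{T,\Sigma}
\qquad\text{for }0<s\le\kappa^2/9 .
\]
\end{prop}

Note that the size of $\gamma$ does not appear. In the proof, $m$ is fixed, $\delta$ is
large, and implied constants depend only on $m$ and $b_0$. We divide the Riemannian
measure by $\Lambda^d$, which does not affect the statement and gives $\Sigma$ measure $1$.

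\subsection{Transmission along the two lanes}

Let $\sigma=e^{i\xi y_1}\mathbf 1_{\{x_1<x<x_1+1\}}$, which has norm $1$, and set
\[
X(s)=e^{kD}\,(R_s\sigma)|_\Sigma\in L^2(\Sigma),\qquad k=\sqrt s .
\]
This function is holomorphic in $\re s>0$, and \eqref{eq:speed} yields
\begin{equation}\label{eq:Xbound}
\|X(s)\|_\Sigma\le1\qquad\text{for }\re s\ge1 .
\end{equation}
Conditions on $y_1$ are understood modulo $P$. We split $\Sigma$ into
\[
\Sigma_A=\Sigma\cap\{|y_1|\le5W\}\quad\text{and}\quad
\Sigma_B=\Sigma\cap\{|y_1-10W|<5W\},
\]
and introduce two test functions of norm at most $1$:
\[
\psi_A=e^{-i\xi y_1}\mathbf 1_{\Sigma\cap\{|y_1|<W\}},\qquad
\psi_B=e^{-i\xi y_1}\mathbf 1_{\Sigma\cap\{|y_1-10W|<W\}} .
\]

\begin{lem}\label{le:lanes}
Let $s=k^2$ with $\kappa/3\le k\le3\kappa$. Set $E_A=e^{-G\kappa/k}$ and
$E_B=e^{-Gk/\kappa}$. Then, for $J=A$ and $J=B$,
\[
\|X(s)\|_{\Sigma_J}\le E_Je^{O(\kappa)},\qquad |(X(s),\psi_J)|\ge E_Je^{-O(\kappa)} .
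\]
\end{lem}

\begin{proof}
We compare $S$ with three cylinders which carry the metric \eqref{eq:metric} for all
$x\in\R$, with $(\alpha,\beta)$ modified. We take $(\alpha,\beta)\equiv(0,1)$ for $S_A$ and
$(\alpha,\beta)\equiv(1,0)$ for $S_B$. For $S'$ we keep $\alpha$ and take $\beta\equiv1$.
On $S_J$ we have $R_s\sigma=e^{i\xi y_1}w_J(x)$, and we first compute $w_J$.
Let $k_\xi=\sqrt{k^2+\xi^2}$ and note that $|\xi|\le1/\ell$.

On $S_A$, let $\varphi=1+b$. The function $v=\sqrt\varphi\,w_A$ is the $L^2$ solution of
\[
-v''+(k^2+V)v=\mathbf 1_{(x_1,x_1+1)},\qquad
V=\frac{(\sqrt\varphi)''}{\sqrt\varphi}+\frac{\xi^2}{\varphi^2}.
\]
Both $V$ and $V'$ are bounded independently of the parameters, so $v>0$ by the maximum
principle. Integrating by parts on each period gives
$\int_{\delta+2}^{x_1}V=q\ell+O(1)$. The function $z=v'/v$ equals $k_\xi$ for
$x\le\delta+2$ and solves $z'+z^2=k^2+V$ for $x\le x_1$. Let $C_1$ be a fixed bound for
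$1+|V'|$ and let $z_\pm=k+V/(2k)\pm C_1/k^2$. Then
\[
z_\pm'+z_\pm^2-k^2-V=\frac{V'}{2k}\pm\frac{2C_1}k+O(k^{-2})
\]
has the sign $\pm$, and $z_-\le z\le z_+$ at $x=\delta+2$. Hence $z_-\le z\le z_+$ on
$[\delta+2,x_1]$. As $\ell/k^2=O(\kappa)$ and $q\ell/2=G\kappa$, we obtain
\[
\int_{\delta+2}^{x_1}z=k\ell+G\kappa/k+O(\kappa).
\]
Multiplying the equation for $v$ by $e^{-k_\xi(x-x_1)}$ and integrating over $x>x_1$ gives
$(z(x_1)+k_\xi)v(x_1)=\int_0^1e^{-k_\xi\tau}d\tau$, so $v(x_1)$ is of order $k^{-2}$.
Therefore
\begin{equation}\label{eq:wA}
w_A(x)=e^{-k(x_1-x)}E_Ae^{O(\kappa)},\quad w_A'=k_\xi w_A\qquad\text{for }0\le x\le\delta+2 .
\end{equation}
The cylinder $S_B$ is flat, with arc length $\int(1+a)\,dx$, and $\int a=\mu\delta=G/\kappa$.
The same computation with a constant potential gives
\begin{equation}\label{eq:wB}
w_B(x)=e^{-k(x_1-x)}E_Be^{O(\kappa)}\qquad\text{for }0\le x\le1 .
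\end{equation}

\emph{Lower bounds.} The metrics of $S$ and $S_J$ agree on the $W$-neighbourhood of the
support of $\psi_J$. By the locality principle,
\[
\Bigl|(X(s),\psi_J)-\frac{e^{kD}}{10}\int_0^1w_J\Bigr|\le2e^{-k(W-D)}\le2e^{-8k\ell}.
\]
This error is negligible, because $k\ell$ is of order $\delta^4$ while $E_J\ge e^{-3G}$ and $G$
is of order $\delta^2$. So \eqref{eq:wA} and \eqref{eq:wB} give the two lower bounds.

\emph{Upper bound on $\Sigma_B$.} Follow a path from $\Sigma_B$ until it first reaches
$x=x_1$. If $y_1$ moves by less than $2W$, then $\alpha=1$ along the path and its length is at
least $D+\mu\delta$. Otherwise its length is at least $2W\ge D+\mu\delta$. By \eqref{eq:speed},
$\|X(s)\|_{\Sigma_B}\le e^{-k\mu\delta}=E_B$.

\emph{Upper bound on $\Sigma_A$.} We have $\beta=1$ on the $W$-neighbourhood of $\Sigma_A$, so we
may replace $S$ by $S'$ with the same negligible error. Let $\chi(x)$ be a cutoff equal to $0$ for
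$x\le\delta+1$ and to $1$ for $x\ge\delta+2$. As $S'$ and $S_A$ agree for $x\ge\delta+1$, we have
on $S'$
\[
R_s\sigma=\chi e^{i\xi y_1}w_A+R_s[\Delta,\chi](e^{i\xi y_1}w_A).
\]
The first term vanishes on $\Sigma$. The commutator is supported at distance at least $\delta$
from $\Sigma$, and its norm is at most $e^{-k\ell}E_Ae^{O(\kappa)}$ by \eqref{eq:wA}.
Since $D=\delta+\ell$, the bound follows from \eqref{eq:speed}.
\end{proof}

\subsection{Proof of the delay estimate}

We may assume that $\|Y\|_{T,\Sigma}=1$, so that $\|\LT Y(s)\|_\Sigma\le1$ for $\re s\ge0$.
Let $\psi,\psi'\in L^2(\Sigma)$ have norm at most $1$, and let $\widehat Y$ be the full Laplace
transform of $Y$.

We first eliminate the source. For $x>x_1$ the metric is translation invariant. Hence
$c_\psi(x)=\int_Fe^{i\xi y_1}R_s\psi\,dy$ solves there a second order ordinary differential
equation which does not depend on $\psi$. For large $x$ this equation reads $c''=(s+\theta)c$
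with a constant $\theta\ge0$, so its square integrable solutions form a line. Both
\[
(\widehat Y(s),\psi)=(e^{i\xi y_1}\LT\gamma(s),R_s\psi)\quad\text{and}\quad
(X(s),\psi)=e^{kD}(\sigma,R_s\psi)
\]
are linear functionals of $c_\psi$. Consequently
\begin{equation}\label{eq:rank}
(\widehat Y,\psi)(X,\psi')=(\widehat Y,\psi')(X,\psi)\qquad\text{for }\re s\ge1 .
\end{equation}

We now truncate in time. Let
\[
\Phi=(\LT Y,\psi)(X,\psi')-(\LT Y,\psi')(X,\psi).
\]
By \eqref{eq:Xbound}, $|\Phi|\le2$ for $\re s\ge1$. By \eqref{eq:rank}, $\Phi$ is unchanged if
$\LT Y$ is replaced by $-\int_T^\infty e^{-st}Y(t)\,dt$. Since $Y(t)$ is bounded in $L^2(S)$, it
follows that $e^{Ts}\Phi(s)$ is bounded in $\re s\ge1$. This bound depends on $\gamma$, but on the
line $\re s=1$ we have $|e^{Ts}\Phi|\le2e$. The Phragm\'en--Lindel\"of principle therefore gives
$|\Phi(s)|\le6e^{-T\re s}$. For real $s=k^2\ge1$ we deduce
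\begin{equation}\label{eq:compare}
|(\LT Y(s),\psi)|\;|(X(s),\psi')|\le|(X(s),\psi)|+6e^{-Tk^2}.
\end{equation}
If $k\ge\kappa/3$, then $Tk^2\ge2\eps\kappa^2=2G$.

If $\psi$ is supported in $\Sigma_A$, take $\psi'=\psi_B$ and $\kappa/3\le k\le\kappa/2$, where
$E_A\le e^{-2G}$ and $E_B\ge e^{-G/2}$. If $\psi$ is supported in $\Sigma_B$, take $\psi'=\psi_A$
and $2\kappa\le k\le3\kappa$, where $E_B\le e^{-2G}$ and $E_A\ge e^{-G/2}$. In both cases
\eqref{eq:compare} and lemma~\ref{le:lanes} give
\[
|(\LT Y(s),\psi)|\le e^{-3G/2+O(\kappa)}\le e^{-G}
\]
for $\delta\ge\delta_0(m)$, because $G=\eps\kappa^2$. We apply lemma~\ref{le:two} with
$\nu=\kappa^2/9$ in the first case and $\nu=4\kappa^2$ in the second. It shows that the norms of
$\LT Y(s)$ on $\Sigma_A$ and on $\Sigma_B$ are at most $e^{-c_1\eps s/4}$ for $0<s\le\kappa^2/9$.
Proposition~\ref{pr:valve} follows. \qed

\section{Construction of the manifolds}\label{sec:man}

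We prove theorems~\ref{th:main} and~\ref{th:plane} together, in four steps. The manifold has
dimension $d+1$ with $d=2$ or $d=1$, and higher dimensions are treated at the end.
Let $\T^d=(\R/\Z)^d$ be the standard flat torus.

\subsection{The blocks}

A \emph{block} is a compact cylinder with two boundary components isometric to $\T^d$, near which
the metric is a product. It is made of four pieces, listed from the inside out.

\begin{enumerate}
\item A funnel $[0,2+\log\Lambda]\times\T^d$ with metric $dx^2+e^{2\eta(x)}|dy|^2$. The function
$\eta$ is nondecreasing, equal to $0$ near the left end and to $\log\Lambda$ near the right end.
The map $y\mapsto\Lambda y$ identifies the right end with $F$.
\item The valve $[0,2W]\times F$ with metric \eqref{eq:metric}. Here $\Lambda=NP$, where $N=1$ if
$d=2$, and $N$ is an odd integer if $d=1$.
\item The mirror image of the funnel.
\item The filter $Z$. If $d=1$, it is the flat cylinder $[0,3]\times\T^1$, and we set $\omega=N$.
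If $d=2$, it is $[0,L+8]\times\T^2$, for a positive integer $L$, with metric
\[
dx^2+|\Gamma^{\vartheta(x)}dy|^2,\qquad
\Gamma=\begin{pmatrix}2&1\\1&1\end{pmatrix},
\]
where $\vartheta=0$ on $[0,3]$ and $\vartheta=L$ on $[L+5,L+8]$. The diffeomorphism
$y\mapsto\Gamma^Ly$ identifies the right end isometrically with $\T^2$. We set
$\omega=5^{-1/4}\lambda^{L/2}$, where $\lambda=(3+\sqrt5)/2$ is the larger eigenvalue of $\Gamma$.
\end{enumerate}
We choose $\eta$ and $\vartheta$ smooth, with each derivative of positive order bounded
independently of the parameters.

The manifold $M$ consists of a cap containing $o$, followed by an infinite sequence of blocks
whose parameters are chosen in section~\ref{sec:choice}. The cap is a disc if $d=1$ and a solid
torus if $d=2$, with a product metric near its boundary $\T^d$. For $d=1$, $M$ is diffeomorphic
to $\R^2$.

The coordinates $x$ of the successive pieces add up to a proper function with gradient of norm at
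most $1$, which we call the \emph{depth}. So $M$ is complete. Following the $x$-lines, we see that
\begin{equation}\label{eq:depth}
\text{every point of depth at most $R$ lies in }B_{2R+C_0},
\end{equation}
where $C_0$ depends only on the cap.

Moreover, $M$ has bounded geometry. Indeed, each slab $|x-x_0|<1$ is an interval times a square
torus of side at least $1$, with a metric which is uniformly elliptic and has uniformly bounded
derivatives of every order. In the valve this is clear from \eqref{eq:metric}. In a funnel it holds
in the variable $e^{\eta(x_0)}y$, and in the filter it holds in the variable
$\Gamma^{\lfloor\vartheta(x_0)\rfloor}y$.

\subsection{The filter}

Fix a block. Let $M'$ be obtained by cutting $M$ at the outer end of this block and attaching a flat
half-cylinder. Let
\[
\Xi=\{2\pi p/\Lambda:\ p\in\Z,\ |p|<N/2\},
\]
so that $\Xi=\{0\}$ if $d=2$. In this step and the next, $u$ is a null solution on $M$ up to some
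time larger than $T$, and $C$ denotes constants which do not depend on the block.

\begin{lem}\label{le:filter}
There is a smooth function $v$ on $(-\infty,T]\times M'$, with compact support in space, vanishing
for $t\le0$ and equal to $u$ before the filter, such that
\[
(\partial_t-\Delta)v=g_*+\sum_{\xi\in\Xi}e^{i\xi y_1}\gamma_\xi(t,x),\qquad
\|g_*\|_{T,Z}\le Ce^{-\omega/4}\|u\|_{T,Z}.
\]
All terms on the right of the equation are supported in $Z$, and $y$ is the variable of $F$.
\end{lem}

\begin{proof}
Consider first a null solution $w$ on a flat cylinder $\{0<x<3\}$ over a torus, whose Fourier series
involves only frequencies of norm at least $\omega\ge1$. Let
$\zeta=\exp(\frac\omega2\min(1,x,3-x))-1$, so that $\zeta'^2\le\frac{\omega^2}2(1+\zeta^2)$.
Multiplying the equation by $\zeta^2\bar w$ gives
\[
\int_0^T\Bigl(\|\partial_x(\zeta w)\|^2+\omega^2\|\zeta w\|^2\Bigr)dt
\le\int_0^T\|\zeta'w\|^2dt
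\le\frac{\omega^2}2\int_0^T\Bigl(\|w\|^2+\|\zeta w\|^2\Bigr)dt .
\]
As $\zeta=e^{\omega/2}-1$ for $1<x<2$, this implies
\begin{equation}\label{eq:tube}
\|w\|_{T,\{1<x<2\}}+\|\partial_xw\|_{T,\{1<x<2\}}\le Ce^{-\omega/4}\|w\|_{T,\{0<x<3\}} .
\end{equation}

In the coordinate $x$ of the filter, let $\chi_1$ be a fixed cutoff equal to $1$ for $x\le1$ and to
$0$ for $x\ge2$. The metric of $Z$ is translation invariant, so every partial sum of the Fourier series
of $u$ on $\T^d$ is a null solution on $Z$.

If $d=1$, take $v=\chi_1u$ and expand $-[\Delta,\chi_1]u$ in Fourier series. The modes $p$ with
$|p|<N/2$ give the sum over $\Xi$. The others have frequency $2\pi|p|\ge\omega$, and their sum $g_*$ is
bounded by \eqref{eq:tube}.

If $d=2$, let $p_\pm$ be the coordinates of $p\in\Z^2\setminus\{0\}$ in an orthonormal eigenbasis of
$\Gamma$ for the eigenvalues $\lambda^{\pm1}$. Then
\[
|p_+p_-|=|p_1^2-p_1p_2-p_2^2|/\sqrt5\ge1/\sqrt5,\quad\text{hence}\quad
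|p|\,|\Gamma^{-L}p|\ge\lambda^L|p_+p_-|\ge\omega^2 .
\]
Write $u=u_0+u_1+u_2$ on $Z$, where $u_0$ is the constant mode and $u_1$ collects the modes with
$|p|\ge\omega$. The modes of $u_2$ satisfy $|\Gamma^{-L}p|\ge\omega$. The frequency of the mode $p$ at $x$
is $2\pi|\Gamma^{-\vartheta(x)}p|$. So \eqref{eq:tube} applies to $u_1$ on $0<x<3$ and to $u_2$ on
$L+5<x<L+8$. It remains to take $v=\chi_1(x)(u_0+u_1)+\chi_1(x-L-5)u_2$.
\end{proof}

\subsection{The effect of one block}

\begin{prop}\label{pr:block}
Assume that $\delta\ge\delta_0(m)$ and $18\eps\le T\le1$. Let $K$ be the part of $M$ which precedes the
block. Then, for $1\le s\le\kappa^2/9$,
\[
\|\LT u(s)\|_K\le C\bigl(e^{-c_2\eps s}\|u\|_{T,\Sigma}+e^{-\omega/4}\|u\|_{T,Z}\bigr).
\]
\end{prop}

\begin{proof}
Let $x$ be the coordinate of the valve. Replacing the part of $M'$ before $x=0$ by the flat cylinder
$(-\infty,0]\times F$ gives a manifold $S$ as in proposition~\ref{pr:valve}. Let $Y_*$ and $Y_\xi$ be
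generated on $S$ by the sources of lemma~\ref{le:filter}, and let $Y=Y_*+\sum_\xi Y_\xi$.
Let $\chi(x)$ be a fixed cutoff equal to $0$ for $x\le1/3$ and to $1$ for $x\ge2/3$. Since
$[\Delta,\chi]w=2\partial_x(\chi'w)-\chi''w$, the commutator maps $L^2(\Sigma)$ to $H^{-1}$ with norm at
most $C$, both on $S$ and on $M'$.

On $S$ and for $t\le T$, the function $Y-\chi v$ is generated by $[\Delta,\chi]u$. So \eqref{eq:energy}
gives
\begin{equation}\label{eq:Ybound}
\|Y\|_{T,\Sigma}\le C\|u\|_{T,\Sigma},\qquad\|Y_*\|_{T,S}\le C\|g_*\|_{T,Z}.
\end{equation}
Translation by $P$ in $y_1$ is an isometry of $S$ which preserves $\Sigma$ and multiplies $Y_\xi$ by
$e^{i\xi P}$. These are $N$ distinct roots of unity. Hence the $Y_\xi$ are mutually orthogonal on
$\Sigma$, and so are the $\LT Y_\xi(s)$. We apply proposition~\ref{pr:valve} to each of them and sum the
squares. With \eqref{eq:Ybound}, this yields
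\begin{equation}\label{eq:LY}
\|\LT Y(s)\|_\Sigma\le C\bigl(e^{-c_2\eps s}\|u\|_{T,\Sigma}+\|g_*\|_{T,Z}\bigr).
\end{equation}

Now let $w$ be generated on $M'$ by $[\Delta,\chi]Y$ restricted to $(0,T)$. For $t\le T$ we have
$w=v-\chi Y$, so $w=u$ on $(0,T)\times K$. Therefore, on $K$,
\[
\LT u(s)=R_s[\Delta,\chi]\LT Y(s)-\int_T^\infty e^{-st}w(t)\,dt .
\]
For $s\ge1$, the first term has norm at most $C\|\LT Y(s)\|_\Sigma$. By \eqref{eq:energy} and
\eqref{eq:Ybound}, the second has norm at most $Ce^{-sT}\|u\|_{T,\Sigma}$. As $T\ge c_2\eps$, we conclude by
\eqref{eq:LY} and lemma~\ref{le:filter}.
\end{proof}

\subsection{Choice of the parameters and conclusion}\label{sec:choice}

Let $f(r)=e^{r/8}$ if $d=2$, and $f(r)=\exp((\log r)^2)$ if $d=1$. Fix a sequence $(m_j)$ in which every
positive integer occurs infinitely often. We choose the blocks one after the other so that the $j$-th one
has $m=m_j$ and $\delta\ge\max(j,\delta_0(m_j))$, and so that, for some radii $r$ and $r'$,
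\begin{equation}\label{eq:choice}
\Sigma\subset B_r,\quad f(r)\le\kappa,\qquad Z\subset B_{r'},\quad f(r')+\kappa^2\le\omega/4 .
\end{equation}
To see that this is possible we use \eqref{eq:depth}, with the previous blocks and $m$ fixed. Recall that
$\kappa$ is proportional to $\delta$, while $W$ and $P$ are proportional to $\delta^3$.

If $d=2$, we can take $r=6\log\delta+O(1)$. Then $f(r)=O(\delta^{3/4})$, which is at most $\kappa$ for large
$\delta$. Once $\delta$ is fixed, we can take $r'=2L+O(1)$, so $f(r')=O(e^{L/4})$. Since
$e^{1/4}<\lambda^{1/2}$, the last inequality in \eqref{eq:choice} holds for large $L$.

If $d=1$, let $N$ be the least odd integer above $\exp((\log\delta)^3)$. We can take $r=O((\log\delta)^3)$ and
$r'=O(\delta^3)$. Then
\[
f(r)=\exp\bigl(O((\log\log\delta)^2)\bigr)=o(\delta),\qquad
f(r')+\kappa^2=\exp\bigl(O((\log\delta)^2)\bigr)=o(N),
\]
so \eqref{eq:choice} holds for large $\delta$.

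\medskip

We now show that $f$ is a uniqueness rate for $M$. Let $u$ be a null solution satisfying \eqref{eq:growth}.
Decreasing $T$, we may assume that $T\le1$ and that $u$ is defined beyond $T$. Choose $m$ so large that
$18\eps\le T$, and consider only the blocks with $m_j=m$. They all have the same $\eps$, and
$\kappa_j\to\infty$.

Let $\psi\in C_c^\infty(M)$ be normalized so that $\|\psi\|\le1$ and $\int_0^T|(u(t),\psi)|\,dt\le1$, and let
$h(s)=(\LT u(s),\psi)$. Then $|h|\le1$ for $\re s>0$. For large $j$ the support of $\psi$ precedes the $j$-th
block, so proposition~\ref{pr:block} and \eqref{eq:choice} give
\[
|h(s)|\le C_u\bigl(e^{\kappa_j-c_2\eps s}+e^{-\kappa_j^2}\bigr)\qquad\text{for }1\le s\le\kappa_j^2/9 ,
\]
with $C_u$ independent of $j$. With $\nu_j=\kappa_j^2/18$, it follows that $|h|\le e^{-c_2\eps\nu_j/2}$ on
$[\nu_j,2\nu_j]$ for large $j$. We apply lemma~\ref{le:two} and let $j\to\infty$ to get
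\[
|h(s)|\le e^{-t_*\re s}\quad\text{for }\re s>0,\qquad t_*=c_1c_2\eps/2 .
\]
By the Paley--Wiener theorem, $(u(t),\psi)=0$ for $t<t_*$. Since $t_*$ does not depend on $\psi$, we have $u=0$
for $t<t_*$.

Thus every null solution satisfying \eqref{eq:growth} vanishes up to some positive time. Let $t_0$ be the
supremum of these times for $u$. If $t_0$ were smaller than the time of existence, the same statement applied
to $u(t_0+\cdot)$ would contradict the definition of $t_0$. Hence $u=0$. For $d=1$, this proves
theorem~\ref{th:plane}.

For theorem~\ref{th:main}, take $d=2$. Let $u$ be a null solution on $M\times\T^{n-3}$ which satisfies
\eqref{eq:growth} with the rate $e^{r/10}$. For $p\in\Z^{n-3}$, the function
$e^{4\pi^2|p|^2t}\int u(t,\cdot,z)e^{-2\pi ip\cdot z}dz$ is a null solution on $M$. It satisfies
\eqref{eq:growth} with the rate $e^{(r+\sqrt n)/10}$, hence with the rate $e^{r/8}$, so it vanishes. Therefore
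$e^{r/10}$ is a uniqueness rate for $M\times\T^{n-3}$. Dividing all distances by $10$ completes the proof of
theorem~\ref{th:main}. \qed

\section{Doubly exponential non-uniqueness}\label{sec:non}

We turn to theorem~\ref{th:non}. The product $\widetilde M=\R\times M$ has bounded geometry. We denote its points
by $(z,x)$, its Laplacian by $\widetilde\Delta=\partial_z^2+\Delta$ and its balls by $B(\cdot,\cdot)$. After
multiplying the metric by a large constant, we may assume that all balls of radius $5$ have normal coordinates in
which the metric is uniformly elliptic and uniformly Lipschitz. The three-ball inequality (cf.~\cite{ARRV}) then
provides $C>0$ and $\theta\in(0,1)$ such that
\begin{equation}\label{eq:three}
\|h\|_{B(p,2)}\le C\|h\|_{B(p,1)}^\theta\|h\|_{B(p,4)}^{1-\theta}
\end{equation}
for every $p\in\widetilde M$ and every $h$ harmonic in $B(p,4)$. In this section $C$ depends only on $M$.

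\subsection{Moving a source by one step}

The following lemma is a quantitative Runge approximation. It comes from \eqref{eq:three} by the usual duality
argument (cf.~\cite{RS}).

\begin{lem}\label{le:runge}
Let $\dist(p,p')\le1$, $g\in L^2(B(p,1))$ and $0<\eta<1$. There are $U,\mathsf e\in L^2(B(p',4))$ and
$g'\in L^2(B(p',1))$ such that, after extension by zero,
\[
\widetilde\Delta U=g'-g+\mathsf e\ \text{ in }\mathcal D'(\widetilde M),\qquad
\|\mathsf e\|\le\eta\|g\|,\qquad\|U\|+\|g'\|\le C\eta^{-C}\|g\| .
\]
\end{lem}

\begin{proof}
Let $B=B(p',4)$ and $\phi\in C_c^\infty(\widetilde M)$. On $B$, write $\phi=h+w$ with $h$ harmonic and
$w\in H^1_0(B)$. Poincar\'e's inequality in the variable $z$ gives $\|w\|_B\le C\|\widetilde\Delta\phi\|_B$.
Since $B(p,1)\subset B(p',2)$, Young's inequality in \eqref{eq:three} yields
\[
\|\phi\|_{B(p,1)}\le C\eta^{-C}\bigl(\|\widetilde\Delta\phi\|_B+\|\phi\|_{B(p',1)}\bigr)+\eta\|\phi\|_B .
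\]
By the Hahn--Banach theorem, there are $U$, $g'$ and $\mathsf e$ with the stated supports and bounds such that
$(g,\phi)=-(U,\widetilde\Delta\phi)+(g',\phi)+(\mathsf e,\phi)$ for all $\phi$.
\end{proof}

\subsection{Transmutation into the heat equation}

Let $\rho\in C_c^\infty((0,T))$ be nonnegative, nonzero and of Gevrey order $3/2$. Tychonoff's series
\[
\mathcal K(t,z)=\sum_{i\ge0}(-1)^i\rho^{(i)}(t)\frac{z^{2i}}{(2i)!}
\]
defines a smooth solution of $\partial_t\mathcal K+\partial_z^2\mathcal K=0$ which vanishes for $t$ outside the
support of $\rho$. For $U\in L^2_{\rm loc}(\widetilde M)$ supported in $|z|\le4$, set
$\mathcal TU(t,x)=\int\mathcal K(t,z)U(z,x)\,dz$. Integration by parts in $z$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:transmute}
(\partial_t-\Delta)\mathcal TU=-\mathcal T\widetilde\Delta U,\qquad
\|\mathcal TU\|_{T,E}\le C_\rho\|U\|_{\R\times E},
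\end{equation}
the identity being understood in the sense of distributions.

Let $\mathsf c$ be a unit speed geodesic ray from $o$, and let $p_j=(0,\mathsf c(10+j))$. Take
$g_0(z,x)=a(z)b(x)$ supported in $B(p_0,1)$, with $a$ and $b$ smooth, nonnegative and of integral $1$. Let $u_0$ be
the solution generated by $\mathcal Tg_0$. As $a$ concentrates at $0$, $u_0$ converges in $L^2((0,T)\times M)$ to the
solution generated by $\rho(t)b(x)$, which is positive for $t$ close to $T$. We may therefore fix $a$ so that
$\|u_0\|_{T,B_1}>0$.

Let $0<\tau<1$. For $j=0,1,\dots$, apply lemma~\ref{le:runge} to $g_j$, with $p=p_j$, $p'=p_{j+1}$ and
$\eta=\tau2^{-j-1}/(1+\|g_j\|)$. This produces $U_j$, $\mathsf e_j$ and $g_{j+1}$ with
\[
\|\mathsf e_j\|\le\tau2^{-j-1},\qquad
1+\|g_{j+1}\|+\|U_j\|\le\bigl(C2^j(1+\|g_j\|)/\tau\bigr)^C .
\]
By induction, $\log(1+\|U_j\|)\le C_\tau e^{Cj}$, where $C_\tau$ depends on $\tau$ and $g_0$.

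The support of $U_j$ lies in $\{|z|\le4\}$ and does not meet $\R\times B_{j+6}$. Hence $U=\sum U_j$ is a locally
finite sum, and $\widetilde\Delta U=-g_0+\mathsf e$, where $\mathsf e=\sum\mathsf e_j$ has norm at most $\tau$.
Let $u_1$ be generated by $\mathcal T\mathsf e$ and set
\[
u=u_0-u_1-\mathcal TU .
\]
By \eqref{eq:transmute}, $u$ solves the heat equation in the sense of distributions and vanishes for $t\le0$. It is
therefore smooth, and it is a null solution.

On $B_1$ we have $\mathcal TU=0$, while $\|u_1\|_{T,M}=O(\tau)$. So $u\ne0$ if $\tau$ is small enough. Finally, only
the $U_j$ with $j\le r$ contribute on $B_r$, and $u_0-u_1\in L^2((0,T)\times M)$. Therefore
$\|u\|_{T,B_r}=O(\exp(e^{(C+1)r}))$, which proves theorem~\ref{th:non}. \qed

\end{document}
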